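\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfz}{\mathfrak z}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
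\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Xq}{X_{\max}^{\mathrm q}}

\begin{document}

\title[Torsion and non-compact groups]{Torsion in equivariant cohomology for actions of non-compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Rollenske proved that for a compact connected Lie group the torsion in equivariant cohomology is the kernel of the restriction to the set of points with maximal isotropy rank. We extend this to arbitrary, not necessarily proper, actions of arbitrary connected Lie groups. The set in question then has two natural topologies. For the quotient topology the theorem holds without any hypothesis. For the subspace topology it holds whenever the set is closed, and this proviso can be omitted exactly for the groups with a normal maximal compact subgroup.

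The main step is to show that equivariant cohomology with compact supports is free if all isotropy groups have maximal rank. Actions of constant isotropy rank turn out to be Cohen-Macaulay, which leads to an Atiyah-Bredon sequence for non-compact groups.
\end{abstract}
\maketitle

\section{Introduction}

If a torus $T$ acts on a compact space $X$, the localisation theorem identifies the torsion submodule of $H^*_T(X)$ with the kernel of the restriction to $X^T$. Goertsches and Rollenske \cite[Proposition 4.8, Theorem 4.9]{GR} found the corresponding statement for a compact connected Lie group $G$ acting on a compact manifold. The role of $X^T$ is taken by the set $\Xmax$ of points whose isotropy group contains a maximal torus. Behind this is the formula
\begin{equation}\label{eq:GR}
H^*_G(\Xmax)=\bigl(H^*(X^T)\otimes H^*(BT)\bigr)^W,
\end{equation}
obtained independently by Baird \cite[Section 3]{Baird}, which shows that $H^*_G(\Xmax)$ is free. Franz \cite{Franz} later proved that all strata of constant isotropy rank are Cohen-Macaulay. He used this to carry the syzygy theorem of Allday, Franz and Puppe \cite{AFP1} over from tori to compact connected groups. Tori and $p$-tori in positive characteristic are treated in \cite{AFP2}.

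Our aim is to remove the compactness of the group. Let $G$ be any connected Lie group, $K$ a maximal compact subgroup and $T\subset K$ a maximal torus. The set $\Xmax=G\cdot X^T$ is still defined. Although $H^*_G=H^*_K$, the results above say little about it, because it is usually much larger than $K\cdot X^T$. The action need not have slices, $\Xmax$ need not be closed, and \eqref{eq:GR} is false even if $\Xmax=X$. For instance, the group $S^1\ltimes\CC$ of Euclidean motions acts on the Riemann sphere with $\Xmax=S^2$, whereas $X^T$ is disconnected.

Freeness nevertheless survives. In Section \ref{sec:constant} we prove that if $G$ acts on a locally compact space and all isotropy groups have maximal rank, then equivariant cohomology with compact supports is free over $H^*(BG)$ (Theorem \ref{thm:constant}). This covers both the compact case and the equivariant formality of Schubert varieties, which is usually deduced from their cell decomposition. We cut the space into finitely many pieces on which the map $G\times_{N_G(T)}X^T\to X$ used in \cite{Baird,GR,Franz} is a fibre bundle. The difficulty is that the connecting homomorphisms between the pieces might create torsion. To exclude this we show that they preserve a second lattice, which comes from the isotropy algebras and is dual to the first under a positive definite form. The argument is modelled on the strictness of morphisms in Hodge theory, compare \cite{Simpson}, and uses Ringel's process of simplification \cite{Ringel}.

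Section \ref{sec:torsion} contains the main result, Theorem \ref{thm:main}. For every connected Lie group $G$ and every compact $G$-space $X$, the action on $\Xmax$ is equivariantly formal and the kernel of $H^*_G(X)\to H^*_G(\Xmax)$ is the torsion submodule. Here $\Xmax$ may always be given the topology of a quotient of $G\times X^T$, and it may be given the subspace topology if it is closed. For compact $G$ it is closed and the two topologies agree, so we recover the theorem of Goertsches and Rollenske.

In Section \ref{sec:lower} we consider isotropy of smaller rank. Provided that the rank filtration consists of closed sets, the Cohen-Macaulay property of the highest rank stratum and Franz's syzygy theorem hold for smooth actions of all connected Lie groups on compact manifolds.

One would like to use the subspace topology without assuming closedness. In Section \ref{sec:char} we show that this is impossible, already for a smooth action on a closed $3$-manifold. On general compact spaces it is possible if and only if $K$ is normal in $G$.

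\section{Preparations}\label{sec:prep}

Spaces are Hausdorff, actions are continuous, and cohomology is sheaf cohomology with real coefficients. Tori are compact, and the \emph{rank} of a Lie group is the largest dimension of a torus in it. Throughout, $G$ is a connected Lie group of rank $r$, $K$ is a maximal compact subgroup, and $T\subset K$ is a maximal torus with Weyl group $W$. We fix a $K$-invariant inner product on $\mfg$ and put $\mfp=\mfk^\perp$. By \cite[Theorem XV.3.1]{Hochschild}, $K$ is connected, every compact subgroup is conjugate to a subgroup of $K$, and $G/K$ is $K$-equivariantly diffeomorphic to $\mfp$. In particular, the maximal tori of any Lie group are conjugate under its identity component.

The ring $R=H^*(BG)=H^*(BK)$ is a polynomial ring in $r$ variables, and $H^*_G=H^*_K$ on $G$-spaces. For a locally compact $G$-space we put $H^*_{G,c}(X)=H^*_{K,c}(X)$. In each degree this is $H^*_c(E\times_KX)$, where $E$ is a sufficiently connected compact free $K$-manifold. An action is \emph{equivariantly formal} if $H^*_G(X)$ is free over $R$.

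We use the localisation theorem in the following form. Let a compact Lie group $C$ act on a locally compact space $U$, and let $\Sigma\subset H^*(BC)$ be a multiplicative set that meets the kernel of $H^*(BC)\to H^*(BC_x)$ for every $x\in U$. Then $\Sigma^{-1}H^*_{C,c}(U)=0$, also with local coefficients. No finiteness assumption is needed, as every class comes from a finite union of tubes around orbits.

We also use integration along the fibre, see \cite[Section 3.3]{KS}. Let $f\colon\tilde X\to X$ be a map of locally compact spaces which, locally on $\tilde X$, is a projection with fibre $\RR^m$. If $o$ is the orientation sheaf of the fibres, there is a map $f_*\colon H^{*+m}_c(\tilde X;o)\to H^*_c(X)$ which commutes with restriction to closed subsets of $X$. If all fibres are acyclic, then $f_*$ is an isomorphism, by Poincar\'e duality on the fibres and the Leray spectral sequence. The same holds equivariantly.

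\begin{lem}\label{lem:tori}
\begin{enumerate}
\item For a torus $S\subset K$ the centraliser $Z_G(S)$ is connected, and $Z_G(S)/Z_K(S)=N_G(S)/N_K(S)=(G/K)^S\cong\mfp^S$.
\item The manifold of all maximal tori of a Lie group is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The manifold $(G/K)^S\cong\mfp^S$ is connected, and each of its tangent spaces is the image of $\mfg^S$. So the identity component of $Z_G(S)$ is transitive on it. As $Z_K(S)$ is connected, (1) follows.

For (2) we may take the group to be $G$. The manifold $G/N_K(T)$ fibres over $G/N_G(T)$ with contractible fibre. It also fibres over the contractible space $G/K$ with fibre $K/N_K(T)$, which is acyclic by \cite[Section III.1, Lemma (1.1)]{Hsiang}.
\end{proof}

We need two algebraic lemmas. The first is essentially \cite[1.2]{Ringel}.

\begin{lem}\label{lem:ringel}
Let $\cP$ be a full additive subcategory of an abelian category, closed under kernels and cokernels. Then the class of objects having a finite filtration with quotients in $\cP$ is closed under extensions, kernels and cokernels.
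\end{lem}
\begin{proof}
Let $\cP_m$ consist of the objects with such a filtration of length $m$. We show by induction on $m+n$ that a morphism $\phi\colon B\to C$ with $B\in\cP_m$ and $C\in\cP_n$ has its kernel in $\cP_m$ and its cokernel in $\cP_n$. The case $m=n=1$ is the hypothesis. If $m>1$, choose $B_1\subset B$ in $\cP_1$ with $B/B_1\in\cP_{m-1}$. The induction hypothesis applies first to $\phi_1\colon B_1\to C$ and then to $\phi_2\colon B/B_1\to\coker\phi_1$. Now $\coker\phi=\coker\phi_2$, and $\ker\phi$ is an extension of $\ker\phi_2$ by $\ker\phi_1$. The case $n>1$ is dual.
\end{proof}

Let a finite group $\Gamma$ act faithfully on a finite-dimensional real vector space $\mfs$. Let $P=\RR[\mfs]$, let $F$ be its field of fractions, and put $\Tr=\sum_{\gamma\in\Gamma}\gamma$. The inverse different $\{u\in F\mid\Tr(uP)\subset P\}$ is a divisorial fractional ideal \cite[Section 3.10]{Benson}. As $P$ is factorial, it equals $\delta^{-1}P$ for a polynomial $\delta$, which is $\Gamma$-invariant up to sign.

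Let $\Pi$ be a finite $\Gamma$-set, and let $u_c\in F\setminus\{0\}$, $c\in\Pi$, satisfy $\gamma u_c=\pm u_{\gamma c}$. A \emph{labelled representation} is a real representation $V=\bigoplus_{c\in\Pi}V_c$ of $\Gamma$ with $\gamma V_c=V_{\gamma c}$. In other words, it is a module over the semisimple algebra $\RR^\Pi\rtimes\Gamma$. It determines two lattices in $(V\otimes F)^\Gamma$:
\begin{equation}\label{eq:lattices}
A(V)=\Bigl(\bigoplus_cV_c\otimes u_cP\Bigr)^\Gamma,\qquad
A'(V)=\Bigl(\bigoplus_cV_c\otimes(\delta u_c)^{-1}P\Bigr)^\Gamma.
\end{equation}

\begin{lem}\label{lem:semisimple}
If $\dim V<\infty$, then the algebra of all $\phi\in\End_\Gamma(V)$ such that $\phi\otimes1$ preserves both $A(V)$ and $A'(V)$ is semisimple.
\end{lem}
\begin{proof}
Choose an invariant inner product on $V$ for which the $V_c$ are orthogonal, and extend it $F$-bilinearly. Put $\Lambda=\bigoplus V_c\otimes u_cP$, so that $A(V)=\Tr\Lambda$. For $a\in(V\otimes F)^\Gamma$ we have $\langle a,A(V)\rangle=\Tr\langle a,\Lambda\rangle$. As $\langle a,\Lambda\rangle$ is a $P$-module, its trace lies in $P$ if and only if $\langle a,\Lambda\rangle\subset\delta^{-1}P$. Hence
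\[
A'(V)=\{a\in(V\otimes F)^\Gamma\mid\langle a,A(V)\rangle\subset P\},
\]
and symmetrically with $A$ and $A'$ exchanged. So our algebra is closed under transposition. If $\phi$ lies in its radical, then $\phi^t\phi$ is nilpotent, and therefore $\phi=0$.
\end{proof}

\section{Some notation}\label{sec:notation}

To a subtorus $S\subset T$ we attach the groups
\[
Z=Z_G(S),\quad N=N_G(S),\quad L=Z_K(S),\quad N_K=N_K(S),\quad\Gamma=N_K/L=N/Z.
\]
The group $\Gamma$ is finite and acts faithfully on $\mfs$, so $P$, $F$ and $\delta$ are defined. By averaging a rational projection of the centre of $\mathfrak l$ onto $\mfs$, we find a closed connected subgroup $L'\subset L$, normalised by $N_K$, such that $L'\times S\to L$ is a finite covering. If $S$ acts trivially on an $N_K$-space $Y$, then
\[
H^*_{L,c}(Y)=H^*_{L',c}(Y)\otimes P,
\]
compatibly with the action of $\Gamma$ and with long exact sequences. We regard $P=H^*(BS)$ as an $R$-module by restriction.

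Write $\mfg=\mfz\oplus\mfm$, where $\mfm=[\mfs,\mfg]$, and fix $\xi\in\mfs$ on which no weight of $\mfm$ vanishes. We give $\mfm$ the $L$-invariant complex structure for which all weights are positive on $\xi$. Let $\cG$ be the compact manifold of all $S$-stable subspaces of $\mfm$, and let $\Pi=\pi_0(\cG)$. For $c\in\Pi$ let $h_c\in P$ be the product of the weights of a subspace in $c$. Let $q$ be the product of the weights of $\mfq=\mfp\cap\mfm$. Then $\gamma h_c=\pm h_{\gamma c}$ and $\gamma q=\pm q$. From now on the lattices \eqref{eq:lattices} are formed with
\[
u_c=q/h_c.
\]

Let $\cO=\Ad(G)\mfs$, a subset of a Grassmannian of $\mfg$. As $\mfm\subset[\mfg,\mfg]$, it is an orbit of $\Ad[G,G]$. This group is the identity component of a real algebraic group \cite[Corollary 7.9]{Borel}. Hence $\cO$ is semi-algebraic, and it is homeomorphic to $G/N$. For a subspace $\mfh\subset\mfg$ we put
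\[
\Phi(\mfh)=\{\mfs'\in\cO\mid\mfs'\subset\mfh\}.
\]
For every $G$-space $X$ we then have
\begin{equation}\label{eq:incidence}
G\times_NX^S=\{(x,\mfs')\in X\times\cO\mid\mfs'\in\Phi(\mfg_x)\}.
\end{equation}

\begin{lem}\label{lem:chart}
There is a ball $\mfm_\epsilon\subset\mfm$ around $0$ such that $\eta\mapsto\Ad(\exp\eta)\mfs$ is an open embedding $\mfm_\epsilon\to\cO$ and, for every subalgebra $\mfh\supset\mfs$, the preimage of $\Phi(\mfh)$ is $\mfh\cap\mfm_\epsilon$.
\end{lem}
\begin{proof}
Put $\psi(\eta)=\Ad(\exp\eta)\xi$, and choose $a>0$ with $|[\eta,\xi]|\geq a|\eta|$ on $\mfm$. Take $\epsilon$ so small that we get an open embedding and $\|d\psi_\eta-d\psi_0\|<a$ on $\mfm_\epsilon$. Clearly $\mfh\cap\mfm_\epsilon$ is mapped to $\Phi(\mfh)$. As $\mfh$ is $S$-stable, any other $\eta\in\mfm_\epsilon$ is a sum of $\eta_1\in\mfh\cap\mfm$ and a nonzero $\eta_2\in\mfh^\perp\cap\mfm$. Then $\psi(\eta_1)\in\mfh$, $[\eta_2,\xi]\in\mfh^\perp$ and
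\[
|\psi(\eta)-\psi(\eta_1)-[\eta_2,\xi]|<a|\eta_2|\leq|[\eta_2,\xi]|.
\]
Hence $\psi(\eta)\notin\mfh$.
\end{proof}

\section{Actions of constant isotropy rank}\label{sec:constant}

Fix $b\leq r$ and subtori $S_1,\dots,S_n\subset T$ of dimension $b$, no two of which are conjugate in $G$. In this section $X$ is a locally compact $G$-space in which every isotropy group has a maximal torus conjugate to some $S_j$. If $b<r$, we also assume that $X$ is separable, metrisable and of finite dimension. The objects of Section \ref{sec:notation} receive an index $j$ where necessary.

\begin{dfn}
We call $X$ \emph{tame of type $S$}, where $S$ is one of the $S_j$, if $\dim\mfg_x$ is constant and $G\times_NX^S\to X$ is a surjective fibre bundle with fibres of constant dimension.
\end{dfn}

\begin{lem}\label{lem:strata}
There is a finite filtration of $X$ by closed invariant subsets whose successive differences are tame.
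\end{lem}
\begin{proof}
The set $\{(x,\eta)\mid\eta\in\mfg_x\}$ is closed in $X\times\mfg$. So $\dim\mfg_x$ is upper semicontinuous, and we may assume that it is constant, say equal to $d$. Then $x\mapsto\mfg_x$ is a continuous equivariant map to $\Gr_d(\mfg)$. By \eqref{eq:incidence}, the map $G\times_{N_j}X^{S_j}\to X$ is the pullback of the equivariant semi-algebraic map
\[
\pi_j\colon\{(\mfh,\mfs')\in\Gr_d(\mfg)\times\cO_j\mid\mfs'\subset\mfh\}\to\Gr_d(\mfg).
\]

Let $C\subset\Gr_d(\mfg)$ be a nonempty invariant real algebraic subset. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, $C$ has a finite semi-algebraic partition such that all $\pi_j$ are trivial over each part. Consider the points of $C$ near which some $\pi_j^{-1}(C)\to C$ is not trivial. They form an invariant set contained in the union of the frontiers of the parts. The Zariski closure $C'$ of this set is therefore invariant, and $\dim C'<\dim C$.

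Starting with $\Gr_d(\mfg)$ and repeating the step $C\mapsto C'$, we obtain a finite filtration, which we pull back to $X$. Over each difference all the maps $G\times_{N_j}X^{S_j}\to X$ are locally trivial. At each point exactly one of them has nonempty fibre. This index and the dimension of the fibre are locally constant, so each difference is a finite disjoint union of open tame subsets.
\end{proof}

For $S=S_j$ we put
\[
Y=X^S,\qquad V=H^*_{L',c}(Y),\qquad I=\{(y,\eta)\in Y\times\mfm\mid\eta\in\mfg_y\}.
\]
The space $I$ is closed and $N_K$-stable in $Y\times\mfm$, and it contains $Y$ as the zero section.

Suppose now that $X$ is tame of type $S$. Then $y\mapsto\mfg_y\cap\mfm$ is a continuous map $Y\to\cG$, and $I$ is the pullback of the tautological vector bundle. Thus $V$ is a module over $H^*_{L'}(\cG)$. Let $J$ be the ideal of elements of positive degree in this ring. The filtration of $V$ by the $J^kV$ is finite. Indeed, if $b=r$, then $L'$ is trivial and $J$ is nilpotent. If $b<r$, then $L'$ acts on $Y$ with finite isotropy groups, so $V=H^*_c(Y/L')$ vanishes in high degrees.

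The quotients $V^k=J^kV/J^{k+1}V$ are modules over $H^0(\cG)=\RR^\Pi$, and so they are labelled representations. The $L$-equivariant Euler classes $e(I)$ and $e(\mfq)$ preserve $J^kV\otimes F$. They act on $V^k_c\otimes F$ as multiplication by $h_c$ and $q$, respectively. In particular they act invertibly on each $J^kV\otimes F$.

\begin{prop}\label{prop:image}
If $X$ is tame of type $S$, then the restriction $H^*_{G,c}(X)\to H^*_{L,c}(Y)\subset V\otimes F$ is injective with image
\[
\bigl(e(\mfq)\,e(I)^{-1}(V\otimes P)\bigr)^\Gamma.
\]
\end{prop}
\begin{proof}
Consider
\[
\tilde X=G\times_{N_K}Y=\{(x,gN_K)\mid g^{-1}x\in Y\},\qquad\tilde Y=N\times_{N_K}Y=Y\times N/N_K.
\]
The projection $f\colon\tilde X\to X$ is the composite of the fibre bundles $\tilde X\to G\times_NY\to X$. By Lemma \ref{lem:tori}, both have acyclic manifolds as fibres. So $f_*\colon H^*_{K,c}(\tilde X;o)\to H^*_{K,c}(X)$ is an isomorphism, up to a shift of degrees that we ignore.

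We first compute the restriction from $\tilde X$ to $\tilde Y$. Let $K\times N_K$ act on $G\times Y$ by $(k,n)(g,y)=(kgn^{-1},ny)$, and let $N_K\times N_K$ act on $N\times Y$ in the same way. Dividing by the second factor gives $\tilde X$ and $\tilde Y$. By Lemma \ref{lem:tori}, dividing by the first factor gives $\mfp\times Y$ and $\mfp^S\times Y$. So $H^*_{K,c}(\tilde X;o)\to H^*_{N_K,c}(\tilde Y;o)$ is identified with the $\Gamma$-invariant part of
\[
H^*_{L,c}(\mfp\times Y;o)\to H^*_{L,c}(\mfp^S\times Y;o)=H^*_{L\times L,c}(Z\times Y;o)=H^*_{L,c}(\tilde Y;o).
\]
The two $H^*(BL)$-module structures on $H^*_{L\times L,c}(Z\times Y;o)$ agree, because $Z/L$ contracts equivariantly to its base point. As $\mfp=\mfp^S\oplus\mfq$, the Thom isomorphism shows that restriction is a bijection
\begin{equation}\label{eq:thom}
H^*_{K,c}(\tilde X;o)\to\bigl(e(\mfq)H^*_{L,c}(\tilde Y;o)\bigr)^\Gamma.
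\end{equation}

Next consider the inclusion $i\colon\tilde Y\to f^{-1}(Y)$. Let $z=(y,gN_K)\in f^{-1}(Y)$. If $S$ fixes $z$, then $S$ normalises, and hence centralises, the torus $gSg^{-1}$. Both are maximal tori of $G_y$, so they coincide and $z\in\tilde Y$. The identity component of $L_y$ is $S$. For $z\notin\tilde Y$ the Lie algebra of $L_z$ is therefore a proper subspace of $\mfs$. By the localisation theorem, $i^*$ becomes an isomorphism after tensoring with $F$ over $P$. We obtain a $\Gamma$-equivariant and $H^*_L(Y)$-linear map
\[
\lambda=f_*\circ(i^*)^{-1}\colon H^*_{L,c}(\tilde Y;o)\otimes_PF\to V\otimes F.
\]
It satisfies $(f_*a)|_Y=\lambda(a|_{\tilde Y})$ for all $a\in H^*_{K,c}(\tilde X;o)$.

By Lemma \ref{lem:chart}, the map $(y,\eta,nN_K)\mapsto(y,\exp(\eta)nN_K)$, where $(y,\eta)\in I$ and $|\eta|<\epsilon$, parametrises an $L$-invariant tubular neighbourhood of $\tilde Y$ in $f^{-1}(Y)$. It commutes with the projections to $Y$. The resulting push-forward $i_*$ satisfies $i^*i_*=e(I)$ and $f_*i_*=p_*$, where $p\colon\tilde Y\to Y$ is the projection. Hence $\lambda=e(I)^{-1}p_*$. As $N/N_K$ is a Euclidean space, $p_*$ maps $H^*_{L,c}(\tilde Y;o)$ isomorphically onto $V\otimes P$. Together with \eqref{eq:thom} this proves the claim.
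\end{proof}

To pass from the tame pieces to $X$ we keep track of more than the module $H^*_{G,c}(X)$. Let $\cA$ be the category whose objects consist of an $R$-module $A$ and, for each $j$, a representation $V_j$ of $\Gamma_j$, a vector space $A'_j$ and two $\RR$-linear maps
\[
A\longrightarrow V_j\otimes F_j\longleftarrow A'_j.
\]
Gradings are ignored. A morphism consists of an $R$-linear map on $A$, equivariant maps on the $V_j$ and linear maps on the $A'_j$, compatible with the two arrows. This category is abelian, with kernels and cokernels formed componentwise.

The space $X$, tame or not, defines an object $\HH(X)$ of $\cA$ with
\[
A=H^*_{G,c}(X),\qquad V_j=H^*_{L'_j,c}(X^{S_j}),\qquad A'_j=\bigl(H^*_{L_j,c}(I_j)\otimes\RR\,(q_j\delta_j)^{-1}\bigr)^{\Gamma_j}.
\]
The first arrow is restriction to $X^{S_j}$. The second is restriction to the zero section followed by division by $q_j\delta_j$. For a closed invariant subset $X'\subset X$, the long exact sequences of the components combine to an exact sequence
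\begin{equation}\label{eq:les}
\HH(X')\overset{\partial}{\longrightarrow}\HH(X\setminus X')\longrightarrow\HH(X)\longrightarrow\HH(X')\overset{\partial}{\longrightarrow}\HH(X\setminus X').
\end{equation}

A labelled representation $V$ of $\Gamma_j$ also defines an object $\PP_j(V)$, namely $A(V)\subset V\otimes F_j\supset A'(V)$, with zero components at all other indices. Let $\PP$ be the sum over $j$ of the objects belonging to the regular modules of the algebras $\RR^{\Pi_j}\rtimes\Gamma_j$. We call an object \emph{pure} if it is a direct summand of a possibly infinite sum of copies of $\PP$. All the $\PP_j(V)$ are pure.

\begin{lem}\label{lem:pure}
Kernels and cokernels of morphisms between pure objects are pure.
\end{lem}
\begin{proof}
A morphism into a pure object is determined by its effect on the $V_j$. So $\mathcal E=\End(\PP)$ is a product of algebras as in Lemma \ref{lem:semisimple}, and hence semisimple. The $V_j$ of $\PP$ have finite dimension, so every morphism from $\PP$ to a sum of copies of $\PP$ factors through a finite subsum. It follows that $-\otimes_{\mathcal E}\PP$ is an equivalence from right $\mathcal E$-modules to pure objects. As all exact sequences of $\mathcal E$-modules split, it is exact as a functor to $\cA$.
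\end{proof}

\begin{prop}\label{prop:filtered}
The object $\HH(X)$ has a finite filtration with pure quotients.
\end{prop}
\begin{proof}
Assume first that $X$ is tame of type $S=S_j$. Then $X^{S_i}$ is empty for $i\neq j$. Proposition \ref{prop:image} and the Thom isomorphism for $I$ identify $\HH(X)$ with $\Lambda^\Gamma\subset V\otimes F\supset(\Lambda')^\Gamma$, where
\[
\Lambda=e(\mfq)e(I)^{-1}(V\otimes P),\qquad\Lambda'=(q\delta)^{-1}e(I)(V\otimes P).
\]
Both are $\Gamma$-stable, because $\Gamma$ changes the Euler classes only by locally constant signs. Their intersections with $J^kV\otimes F$ are obtained by replacing $V$ with $J^kV$ in these formulas. The successive quotients are therefore
\[
\bigoplus_cV^k_c\otimes qh_c^{-1}P\qquad\text{and}\qquad\bigoplus_cV^k_c\otimes(q\delta)^{-1}h_cP.
\]
The ring $R$ acts through $H^*(BL')\otimes P$, so it preserves the filtration and acts on the quotients through $P$. Taking $\Gamma$-invariants is exact. Thus $\HH(X)$ is filtered with quotients $\PP_j(V^k)$.

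In general we use induction on the length of the filtration in Lemma \ref{lem:strata}. By \eqref{eq:les}, $\HH(X)$ is an extension of $\ker\partial$ by $\coker\partial$. Both have the required filtration by Lemmas \ref{lem:ringel} and \ref{lem:pure}.
\end{proof}

\begin{thm}\label{thm:constant}
Let a connected Lie group $G$ act on a locally compact space $X$ such that all isotropy groups have rank $b$.
\begin{enumerate}
\item If $b=\rk G$, then $H^*_{G,c}(X)$ is a free $R$-module.
\item Suppose that $X$ is separable, metrisable and of finite dimension, and that only finitely many isotropy algebras $\mft_x$ occur. Then there is a graded polynomial subalgebra $R_0\subset R$ in $b$ variables such that $H^*_{G,c}(X)$ is free over $R_0$ and $R/\operatorname{Ann}H^*_{G,c}(X)$ is finite over $R_0$. In particular, if $H^*_{G,c}(X)$ is finitely generated and nonzero, it is Cohen-Macaulay of dimension $b$.
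\end{enumerate}
\end{thm}
\begin{proof}
We may assume $X\neq\emptyset$. If $S\subset T$ is a maximal torus of $G_x$, then $\mfs=\mft_x$. So in both cases the standing assumptions of this section hold for suitable $S_j$. By Proposition \ref{prop:filtered}, the $R$-module $H^*_{G,c}(X)$ has a finite filtration whose quotients are summands of sums of copies of the $P_j$. In particular it is killed by a power of $\mathfrak a=\ker(R\to\prod P_j)$.

The $P_j$ are finite over $R$, so $R/\mathfrak a$ has dimension $b$. Let $R_0\subset R$ be a lift of a graded Noether normalisation of $R/\mathfrak a$; for $b=r$ take $R_0=R$. The polynomial rings $P_j$ are finite, and hence free, over $R_0$. So $H^*_{G,c}(X)$ is projective over $R_0$. Being graded and bounded below, it is free.
\end{proof}

\begin{rem}
For non-compact $X$ the compact supports are needed. Let $S^1\ltimes\CC$ act on the first factor of $S^2\times[-1,1]$, identify $(\infty,s)$ with $(\infty,-s)$, and remove $(\infty,0)$. All isotropy groups have maximal rank, and $X^T$ consists of two intervals. So $H^1_T(X)=H^1(X)=\RR$ consists of torsion elements.
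\end{rem}

\section{The torsion module for non-compact groups}\label{sec:torsion}

Let $X$ be any compact $G$-space, and
\[
\Xmax=\{x\in X\mid\rk G_x=\rk G\}=G\cdot X^T.
\]
We write $\Xq$ for this set with the topology of a quotient of $G\times X^T$. It is a $G$-space, and the map $\Xq\to X$ is continuous. For the Euclidean motions acting on the Riemann sphere, $\Xq$ is the disjoint union of $\CC$ and $\infty$. We will see that \eqref{eq:GR} remains true for $\Xq$. As $G\times_NX^T\to\Xq$ is not proper in general, we need a uniform version of the acyclicity of its fibres. The notation of Section \ref{sec:notation} now refers to $S=T$.

\begin{lem}\label{lem:uniform}
Every compact $D\subset\cO$ lies in a compact $D'\subset\cO$ such that the restriction
\[
\tilde H^*(\Phi(\mfh)\cap D')\to\tilde H^*(\Phi(\mfh)\cap D)
\]
vanishes for all subalgebras $\mfh\subset\mfg$ with $\Phi(\mfh)\cap D\neq\emptyset$.
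\end{lem}
\begin{proof}
If $\Phi(\mfh)$ is not empty, it is the set of all maximal tori of $N_G(\mfh)$. By Lemmas \ref{lem:tori} and \ref{lem:chart} it is then an acyclic submanifold, closed as a subset of $\cO$.

Suppose that the claim fails for subalgebras $\mfh_k$ and compact sets $D'=D_k$ whose interiors increase to $\cO$. Passing to a subsequence, we may assume that $\mfh_k\to\mfh$ in a Grassmannian and that some sequence of points of $\Phi(\mfh_k)\cap D$ converges. Let $\Phi'$ be the set of all limits of sequences of points $\mft_k\in\Phi(\mfh_k)$. It is a nonempty closed subset of $\Phi(\mfh)$.

Write such a sequence as $\mft_k=\Ad(g_k)\mft$ with $g_k\to g$. In the chart of Lemma \ref{lem:chart}, translated by $g_k$, the set $\Phi(\mfh_k)$ is the linear subspace $\mfm\cap\Ad(g_k)^{-1}\mfh_k$. As $\Ad(g_k)^{-1}\mfh_k$ is $T$-stable, these subspaces converge to $\mfm\cap\Ad(g)^{-1}\mfh$. So near $\Ad(g)\mft$ the manifold $\Phi(\mfh_k)$ has a single sheet, and this sheet converges to $\Phi(\mfh)$ in the $C^1$ sense. In particular $\Phi'$ is open in $\Phi(\mfh)$, and hence equal to it. Consequently, in a thin tubular neighbourhood of $\Phi(\mfh)$ and over any given compact subset, $\Phi(\mfh_k)$ is for large $k$ the graph of a section that tends to zero.

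Choose compact submanifolds with boundary $C\subset C'\subset\Phi(\mfh)$ such that $C$ is a neighbourhood of $\Phi(\mfh)\cap D$ and $\tilde H^*(C')\to\tilde H^*(C)$ vanishes. This is possible because $\Phi(\mfh)$ is acyclic. For large $k$ the graph over $C$ contains $\Phi(\mfh_k)\cap D$, and the graph over $C'$ lies in $\Phi(\mfh_k)\cap D_k$. This contradicts the choice of $\mfh_k$.
\end{proof}

\begin{prop}\label{prop:quotient}
For every compact $G$-space $X$ we have
\[
H^*_G(\Xq)=\bigl(H^*(X^T)\otimes H^*(BT)\bigr)^W.
\]
\end{prop}
\begin{proof}
Choose compact $K$-stable sets $D_n$ whose interiors increase to $\cO$, such that each pair $D_n\subset D_{n+1}$ is as in Lemma \ref{lem:uniform}. Let $\hat X_n$ be the part of $\hat X=G\times_NX^T$ over $D_n$, and let $X_n$ be its image in $X$. Then $\hat X$ and $\Xq$ are the direct limits of the compact spaces $\hat X_n$ and $X_n$.

Let $E$ be a compact free $K$-manifold and consider $\pi_n\colon E\times_K\hat X_n\to E\times_KX_n$. Let $\mathcal C_n$ be the cone of $\RR\to\mathbf R\pi_{n*}\RR$, extended by zero to $E\times_KX$. By \eqref{eq:incidence}, its stalk cohomology over $x\in X_n$ is $\tilde H^*(\Phi(\mfg_x)\cap D_n)$. So $\mathcal C_{n+1}\to\mathcal C_n$ vanishes on cohomology sheaves. These sheaves lie in the degrees $0,\dots,\dim\cO$. Therefore any composite of $\dim\cO+1$ consecutive maps vanishes on hypercohomology.

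It follows that the maps $\pi_n^*$ induce isomorphisms on $\varprojlim$ and $\varprojlim^1$. Milnor's exact sequence applies to direct limits of increasing sequences of compact spaces, as their \v Cech cohomology is represented by Eilenberg-MacLane spaces \cite{Huber}. Thus $H^*_G(\Xq)=H^*_G(\hat X)=H^*_N(X^T)$. By Lemma \ref{lem:tori} this equals $H^*_{N_K}(X^T)=H^*_T(X^T)^W$.
\end{proof}

\begin{thm}\label{thm:main}
Let a connected Lie group $G$ act on a compact space $X$. Give $\Xmax$ either the quotient topology or, if it is closed in $X$, the subspace topology. Then the action on $\Xmax$ is equivariantly formal, and the kernel of $H^*_G(X)\to H^*_G(\Xmax)$ is the torsion submodule of $H^*_G(X)$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $H^*_G(X)$ is torsion-free over $H^*(BG)$.
\item $H^*_G(X)\to H^*_G(\Xmax)$ is injective.
\item $H^*_T(X)$ is torsion-free over $H^*(BT)$.
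\item $H^*_T(X)\to H^*_T(\Xmax)$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
For the quotient topology, Proposition \ref{prop:quotient} exhibits $H^*_G(\Xmax)$ as a graded summand of a free $R$-module, so it is free. For the subspace topology, freeness is Theorem \ref{thm:constant}(1). Hence all torsion lies in the kernel. Conversely, a class in the kernel vanishes in $H^*_T(X^T)$. By the localisation theorem, its image in $H^*_T(X)$ is killed by some nonzero $u\in H^*(BT)$. As $H^*_G(X)\to H^*_T(X)$ is injective, the class itself is killed by $\prod_{w\in W}wu\in R$. This gives $(1)\Leftrightarrow(2)$.

We have $H^*_T=H^*(BT)\otimes_RH^*_G$, and $H^*(BT)$ is free over $R$. This gives $(2)\Leftrightarrow(4)$. It also shows that $H^*_T(\Xmax)$ is free, so $(3)\Leftrightarrow(4)$ follows as before.
\end{proof}

\section{The strata of lower rank}\label{sec:lower}

Let $G$ act smoothly on a compact manifold $M$, and put $M_i=\{x\in M\mid\rk G_x\geq i\}$. For compact $G$ these sets are closed.

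\begin{prop}\label{prop:CM}
If $M_i$ is closed for all $i\geq b$, then $H^*_G(M_b,M_{b+1})$ is finitely generated, and it is zero or Cohen-Macaulay of dimension $b$.
\end{prop}
\begin{proof}
Theorem \ref{thm:constant}(2) applies to $A=H^*_G(M_b,M_{b+1})=H^*_{G,c}(M_b\setminus M_{b+1})$. So it suffices to show that the free $R_0$-module $A$ has finite rank. Consider the exact sequence
\[
H^*_G(M,M_{b+1})\to A\to H^{*+1}_{G,c}(M\setminus M_b).
\]
By descending induction on $b$, the module $H^*_G(M_{b+1})$ is finitely generated over $R$, and hence so is the first term. Its image in $A$ is then finitely generated over $R_0$. For $x\notin M_b$ the group $K_x$ has rank less than $b$, so $R_0\to H^*(BK_x)$ is not injective. By the localisation theorem the last term is $R_0$-torsion. Hence $A$ has finite rank.
\end{proof}

The first consequence extends \cite[Corollary 5.3]{GR}.

\begin{cor}
If $b$ is the highest rank of an isotropy group and $M_b$ is closed, then $H^*_G(M_b)$ is Cohen-Macaulay of dimension $b$.
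\end{cor}

Recall that an $R$-module $A$ is a \emph{$j$-th syzygy} if there is an exact sequence $0\to A\to F^1\to\dots\to F^j$ with finitely generated free modules $F^i$. For $j=1$, $2$ and $r$ this means torsion-free, reflexive and free, respectively. For compact $G$ the next theorem is due to Franz \cite[Theorem 1.4]{Franz}.

\begin{thm}\label{thm:AB}
Suppose that all $M_i$ are closed, and put $AB^i=H^{*+i}_G(M_{r-i},M_{r-i+1})$. For $1\leq j\leq r$ the following conditions are equivalent:
\begin{enumerate}
\item $H^*_G(M)$ is a $j$-th syzygy.
\item The sequence $0\to H^*_G(M)\to AB^0\to\dots\to AB^{j-1}$, formed by the restriction and the connecting homomorphisms, is exact.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 3.2]{AFP2}, this equivalence holds for any complex $0\to A\to AB^0\to\dots\to AB^r\to0$ of finitely generated $R$-modules with the following two properties. First, $AB^i$ is zero or Cohen-Macaulay of projective dimension $i$. Second, a localisation of the complex at a prime is exact as soon as it is exact outside two adjacent positions.

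The first property is Proposition \ref{prop:CM}. For the second, take the exact couple of the tower
\[
0=H^*_G(M,M_0)\to\dots\to H^*_G(M,M_r)\to H^*_G(M)\to0.
\]
Its spectral sequence consists of $R$-modules, has our complex as $E_1$-term and converges to zero. No later differential connects adjacent columns. So a localised $E_2$-term that is concentrated in two adjacent columns must vanish.
\end{proof}

\section{A characterisation of the groups that need no hypothesis}\label{sec:char}

In this section $\Xmax$ always carries the subspace topology. We show that closedness cannot be dropped from Theorem \ref{thm:main}.

\begin{ex}
Let $G=S^1\ltimes\CC$, and let $\Sigma$ be a compact orientable surface of genus one with one boundary circle. Collapsing the circles over $\partial\Sigma$ in $\Sigma\times S^1$ gives a closed $3$-manifold $M$ with a smooth action of $T=S^1$, for which $M/T=\Sigma$ and $M^T=\partial\Sigma$. Choose two disjoint arcs $\alpha_1,\alpha_2$ that cut $\Sigma$ into a disc. Their preimages in $M$ have disjoint neighbourhoods of the form $S^2\times(-2,2)$, on which $T$ acts by rotation. Let $\beta$ be a smooth function that is nonzero exactly on $(-1,1)$. We let $v\in\CC$ act by $(z,s)\mapsto(z+\beta(s)v,s)$ on these neighbourhoods, and trivially elsewhere. This defines a smooth $G$-action. The set $M_{\max}$ is the union of $M^T$ and the two copies of $S^2\times(-1,1)$.

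The torsion submodule of $H^*_G(M)$ is the image of $H^*_T(M,M^T)=H^*(\Sigma,\partial\Sigma)$, which is the image of $H^1(\Sigma)=\RR^2$. Now $M_{\max}$ contains a lift of the graph $\partial\Sigma\cup\alpha_1\cup\alpha_2$, and $H^1(\Sigma)$ injects into the cohomology of this graph. So $H^*_G(M)\to H^*_G(M_{\max})$ is injective although $H^*_G(M)$ has torsion.
\end{ex}

For general $G$ our counterexamples are compact spaces rather than manifolds. The colouring argument below is adapted from the proof of Veech's theorem \cite[Theorem 2.2.1]{Veech}.

\begin{thm}
For a connected Lie group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $K$ is normal in $G$.
\item $\Xmax$ is closed in every compact $G$-space $X$.
\item The action on $\Xmax$ is equivariantly formal for every compact $G$-space $X$.
\item The kernel of $H^*_G(X)\to H^*_G(\Xmax)$ is the torsion submodule for every compact $G$-space $X$.
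\end{enumerate}
\end{thm}
\begin{proof}
If $K$ is normal, it contains all tori of $G$, so $\Xmax=K\cdot X^T$ is closed. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow from Theorem \ref{thm:main} and its proof.

Suppose that $K$ is not normal, and use the notation of Section \ref{sec:notation} for $S=T$. Then $K$, and hence $T$, acts nontrivially on $G/K$, so $\mfq\neq0$. The manifold $O=G/Z$ is homotopy equivalent to $K/T$ but has larger dimension. It is therefore not compact. Let $\bar O$ be the spectrum of the algebra of bounded functions $u$ on $O$ for which $g\mapsto gu$ is norm continuous. This is a compact $G$-space containing $O$ as a dense open subset. We claim that $T$ has no fixed point in $B=\bar O\setminus O$.

Let $t$ be a topological generator of $T$. By the inverse function theorem, every element of $G$ close to $t$ has the form $\exp(\eta)z\exp(-\eta)$, with $\eta\in\mfm$ small and $z\in Z$ so close to $t$ that it fixes no nonzero vector of $\mfm$. If this element fixes $gZ$, then $z$ centralises $\Ad(\exp(-\eta)g)\mft$. That algebra then lies in $\mfz$ and so equals $\mft$, which means $g\in\exp(\eta)N$. It follows that $O^T=N/Z$ is finite. It also follows that there are a neighbourhood $U_0$ of $1\in G$ and a compact $D\subset O$ with $tx\notin U_0x$ for all $x\in O\setminus D$.

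Choose a compact symmetric neighbourhood $U$ of $1$ with $tU^3t^{-1}U^3\subset U_0$. Let $\Xi\subset O\setminus D$ be maximal such that the sets $Ux$, $x\in\Xi$, are disjoint. Then $U^2\Xi\supset O\setminus D$. Join $x,x'\in\Xi$ by an edge if $tU^3x$ meets $U^3x'$ or vice versa. This graph has no loops, by the choice of $U$. It has bounded degree, because $U^3t^{\pm1}U^3$ is covered by finitely many sets $Ug$, and each set $Ugx$ contains at most one point of $\Xi$. So $\Xi$ is a finite union of sets $\Xi_i$ with $tU^3\Xi_i\cap U^3\Xi_i=\emptyset$.

Any $\omega\in B$ lies in the closure of some $U^2\Xi_i$. Let $\phi\colon G\to[0,1]$ be continuous with support in $U$ and $\phi(1)=1$. The function $u(x)=\sup\{\phi(g)\mid g^{-1}x\in U^2\Xi_i\}$ extends to $\bar O$. It equals $1$ on $U^2\Xi_i$ and $0$ on $tU^2\Xi_i$. Hence $t\omega\neq\omega$, as claimed.

Now let $X$ be obtained from $\bar O\times[0,1]$ by collapsing $B\times\{0,1\}$ to a point $*$. The invariant map $X\to[0,1]/\{0,1\}=S^1$ defines a class in $H^1_G(X)$. It vanishes on $X^T=\{*\}\sqcup(O^T\times[0,1])$, so it is a torsion class. On the other hand $\Xmax$ contains a loop that comes from $*$ along a proper ray in $O\times\{0\}$, crosses $O\times[0,1]$, and returns to $*$ along a proper ray in $O\times\{1\}$. Our class is nonzero on this loop, so (4) fails.
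\end{proof}

\end{document}
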